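\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}

\title[Nodal solutions of the $Q$-curvature equation]{Solutions of the $Q$-curvature equation with a prescribed number of nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sign-changing solutions of $P_gu=|u|^{4m/(n-2m)}u$, where $P_g$ is the GJMS operator of order $2m<n$. Let $(M^n,g)$ be a positive Einstein manifold with a proper isoparametric function whose focal submanifolds are not points. We prove that for every $k$ there is a solution with exactly $k+1$ nodal domains. On the round sphere this extends to all orders a theorem of Fern\'andez and Petean on the Yamabe equation. For the Paneitz operator we remove the Einstein condition: the result holds on cohomogeneity one manifolds with nonnegative scalar curvature, positive $Q$-curvature and two singular orbits of positive dimension. The solutions realize all the invariant Ljusternik--Schnirelmann levels. We also obtain radial bound states with a prescribed number of nodes for higher order Schr\"odinger equations.
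\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, with nonpositive Laplacian $\Delta$, and fix an integer $m$ with $1\le m<n/2$. The GJMS operator $P_g$ \cite{GJMS} is conformally covariant and has principal part $(-\Delta)^m$. It is the conformal Laplacian when $m=1$ and the Paneitz operator when $m=2$. This article is about sign-changing solutions of the {\it $Q$-curvature equation}
\begin{equation}\label{Q}
P_gu=|u|^{\frac{4m}{n-2m}}u .
\end{equation}
The {\it nodal domains} of a solution are the components of $\{u\neq0\}$. On each of them the metric $|u|^{4/(n-2m)}g$ has constant $Q$-curvature. We ask whether the number of nodal domains can be prescribed.

For $m=1$ this is well understood in the presence of symmetry. W. Ding \cite{Ding} found infinitely many sign-changing solutions on the round sphere. J. C. Fern\'andez and J. Petean \cite{FP} used a double shooting argument to obtain solutions whose nodal set consists of any given number of isoparametric hypersurfaces. M. Clapp, A. Salda\~na and A. Szulkin \cite{CSS} obtained solutions with a given number of nodal domains by gluing the ground states of an optimal partition.

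For $m\ge2$, infinitely many sign-changing solutions on the sphere were found by T. Bartsch, M. Schneider and T. Weth \cite{BSW}; see also \cite{GLW}. Optimal partitions were constructed by M. Clapp, J. C. Fern\'andez and A. Salda\~na \cite{CFS}, and on other manifolds by J. C. Fern\'andez, O. Palmas and J. Torres Orozco \cite{FPT}. Very recently J. C. Fern\'andez \cite{F} obtained infinitely many sign-changing solutions by a dual cone method, including examples on special Einstein products. As far as we know, the number of nodal domains had not been prescribed for any $m\geq2$, even on the sphere. The second order methods do not apply. Shooting involves $m$ parameters at each end, the positive part of a function in $H^m$ need not lie in $H^m$, and gluing Dirichlet ground states does not give a solution.

\medskip

A smooth nonconstant function $F$ on $M$ is {\it isoparametric} if $|\nabla F|^2$ and $\Delta F$ are smooth functions of $F$. Its extremal level sets $M_0,M_1$ are submanifolds, called {\it focal}, of dimensions $d_0,d_1$. We say that $F$ is {\it proper} if $d_0,d_1\le n-2$. An {\it invariant} function is one that is constant on the level sets of $F$. We regard it as a function of the distance $t\in[0,D]$ to $M_0$, where $D$ is the distance from $M_0$ to $M_1$. In Section 5 we will prove:

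\begin{theorem}\label{Einstein}
Let $(M^n,g)$ be a closed Einstein manifold of positive scalar curvature, with a proper isoparametric function $F$ such that $d_0,d_1\ge1$. For every $m$ with $1\le m<n/2$ and every $k\ge0$, Equation \eqref{Q} has an invariant classical solution $u$ with exactly $k+1$ nodal domains. Its nodal set consists of $k$ regular level sets of $F$, and $\nabla u\ne0$ along them.
\end{theorem}

In order four, conditions on the sign of the curvature are enough.

\begin{theorem}\label{Paneitz}
Let $n\ge5$ and $m=2$. Suppose that a compact connected group acts isometrically on the closed manifold $(M^n,g)$, that the orbit space is an interval, and that the two nonprincipal orbits have dimensions between $1$ and $n-2$. Suppose that $\scal_g\ge0$, $Q_g\ge0$ and $Q_g\not\equiv0$. Then for every $k\ge0$ Equation \eqref{Q} has an invariant classical solution $u$ with exactly $k+1$ nodal domains. Its nodal set consists of $k$ principal orbits, and $\nabla u\ne0$ along them.
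\end{theorem}

Both theorems come from a more precise result on the equation
\begin{equation}\label{main}
Pu=|u|^{p-1}u,
\end{equation}
which we consider in three cases.
\begin{itemize}
\item[(A)] $M$ is closed, with a proper isoparametric function, and $P=\prod_{j=1}^m(-\Delta+c_j)$ with constants $c_j>0$.
\item[(B)] $M$ is closed, with a proper isoparametric function, $n\ge5$, $m=2$, and $P$ is the Paneitz operator. It is positive definite, its Green function is positive, and it sends smooth invariant functions to invariant functions.
\item[(C)] $M=\re^n$ with $n\ge2$, and $P$ is as in (A). Here invariant means radial, $t=|x|$, $M_0=\{0\}$ and $D=\infty$.
\end{itemize}
Put $N=n-\min\{d_0,d_1\}$ in cases (A) and (B), and $N=n$ in case (C). Let $p_*=(N+2m)/(N-2m)$ if $N>2m$, and $p_*=\infty$ otherwise. Let $X$ be the space of invariant functions in $H^m(M)$, with the inner product $B(u,v)=\int_M vPu$, understood in the weak sense. An {\it invariant solution} is a weak solution in $X$. Its zeros are counted as those of a function of $t$.

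\begin{theorem}\label{General}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $1<p<p_*$. There are numbers $0<E_0<E_1<\cdots$ with the following properties.
\begin{itemize}
\item[(a)] A nonzero invariant solution $u$ of \eqref{main} is classical and has finitely many zeros. They lie in $(0,D)$ and are simple. If there are $k$ of them, then $\int_M|u|^{p+1}\ge E_k$.
\item[(b)] For every $k\ge0$ there is an invariant solution $u_k$ with exactly $k$ zeros and $\int_M|u_k|^{p+1}=E_k$.
\item[(c)] In cases {\rm(A)} and {\rm(B)},
$$E_k^{\frac{p-1}{p+1}}=\inf_{\mathcal A}\ \max_{v\in\mathcal A}\frac{B(v,v)}{\|v\|_{p+1}^2},$$
where $\mathcal A$ ranges over the compact symmetric subsets of $X\setminus\{0\}$ of Krasnoselskii genus at least $k+1$.
\item[(d)] Let $m\ge2$ and $k\ge1$. Let $\Omega_0,\dots,\Omega_k$ be disjoint invariant open sets, and let $v_i\in X\cap H^m_0(\Omega_i)$ be nonzero, with $B(v_i,v_i)=\int_M|v_i|^{p+1}$. Then $\sum_i\int_M|v_i|^{p+1}>E_k$.
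\end{itemize}
\end{theorem}

By (a) and (b), an invariant sign-changing solution of least energy has exactly two nodal domains. Part (d) shows that for $m\ge2$ the solutions $u_k$ have strictly less energy than the optimal partitions of \cite{CFS,FPT}. Case (C) includes the equation $\Delta^2u-\alpha\Delta u+\beta u=|u|^{p-1}u$ for $\alpha,\beta>0$ and $\alpha^2\ge4\beta$. It extends to higher order the existence of radial bound states with a given number of nodes, known for $m=1$ \cite{JK,BW}. We do not study the uniqueness of $u_k$. For $m\ge3$ we do not know whether the Einstein condition can be replaced by a positivity condition.

\medskip

Our setting follows the work of J. Julio-Batalla and J. Petean \cite{JP} on positive solutions of Paneitz type equations. They write the equation for invariant functions as a chain of equations of lower order and follow signs along the chain. This shows that a nonconstant positive solution defined on all of $[0,D]$ has no degenerate critical points. We prove an analogous statement for zeros, in every order and for the linear equation $P\phi=\mu V\phi$ with an arbitrary weight $V\ge0$. The symmetry condition on the mean curvature used in \cite{JP} is not needed.

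In Section 3 we prove that $P^{-1}$ does not increase the number of sign changes. In case (B) no factorization of $P$ is given, and we build the chain from the Green function with pole along $M_0$. In Section 4 we deduce that the eigenvalues $\mu_k(V)$ are simple and, for positive weights, that the eigenfunctions have no degenerate zeros. In Section 5 we minimize $\mu_k(V)$ over normalized weights. Since the eigenvalue is simple, the optimal weight is a power of a single eigenfunction, and a multiple of that eigenfunction solves \eqref{main}.

Several ingredients have classical sources. The passage from variation diminishing operators to oscillation theorems goes back to O. D. Kellogg and to F. R. Gantmacher and M. G. Krein \cite{GK}. For fourth order operators on an interval see \cite{LN}, and see \cite{Vl} for the relation between oscillation and positivity of the Green function. Nonlinear problems for disconjugate operators on a compact interval are treated in \cite{BT,EP,Ry}; the iteration in our proof of (c) is that of A. P. Buslaev and V. M. Tikhomirov \cite{BT}. The idea of finding nodal solutions by minimizing an eigenvalue over weights is due to B. Ammann and E. Humbert \cite{AH}, with an equivariant version in \cite{HM}.

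\medskip

We close the introduction with two examples. Let $a,b\ge2$ and $a+b=n+1$. Apply Theorem \ref{Einstein} to the action of $SO(a)\times SO(b)$ on $\mathbb S^n$, and project stereographically from a point of a focal sphere. For all $n>2m$ and $k\geq 0$ we get a finite energy solution of
$$(-\Delta)^mu=|u|^{\frac{4m}{n-2m}}u\quad\text{in }\re^n$$
whose nodal set consists of exactly $k$ copies of $\mathbb S^{a-1}\times\mathbb S^{b-1}$.

Next let $g_0$ be the round metric on $\mathbb S^3$ and let $s>0$. The metric $g_0+s^{-1}g_0$ on $\mathbb S^3\times\mathbb S^3$ has positive scalar curvature, and $Q=\frac{171}{100}(1+s)^2-\frac32(1+s^2)>0$. Theorem \ref{Paneitz} applies to it, and to every $SO(3)\times SO(4)$-invariant metric that is $C^4$-close to it. For each such metric and each $k$ there is a solution of $P_gu=|u|^4u$ that vanishes on exactly $k$ copies of $\mathbb S^2\times\mathbb S^3$.

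\section{GJMS operators and isoparametric functions}

We use the following facts about a proper isoparametric function; see \cite{Wang,GT} and \cite[Section 2]{JP}. Its level sets are connected, and the regular ones are tubes around each focal submanifold. Let $\omega(t)$ be the volume of the level set at distance $t$ from $M_0$. For invariant $u$,
$$\int_Mu=\int_0^Du\,\omega\,dt,\qquad \Delta u=\omega^{-1}(\omega u')'.$$
An invariant function is smooth on $M$ exactly when it is smooth on $[0,D]$ and its odd derivatives vanish at both ends. In each of our three cases, $P$ acts on invariant functions as a linear ordinary differential operator on $(0,D)$, with smooth coefficients and leading term $(-1)^mu^{(2m)}$.

Write $G=P^{-1}$. It has a positive kernel, and it maps $L^s(M)$ boundedly to $W^{2m,s}(M)$ for $1<s<\infty$. The form $B$ is the integral of a pointwise bilinear expression in derivatives of order at most $m$, and it defines a norm equivalent to that of $H^m$.

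For closed $M$ and smooth $u$, let $\bar u$ be the invariant function obtained by averaging $u$ over the level sets. In Fermi coordinates around $M_0$, the function $\bar u(t)$ is a quotient of two smooth even functions of $t$ with positive denominator, and $\bar u(0)$ is the mean of $u$ over $M_0$. The same holds at $M_1$. Hence $\bar u$ is smooth.

\begin{lemma}\label{average}
In cases {\rm(A)} and {\rm(B)}, $G\bar f=\overline{Gf}$ for every smooth $f$. In all cases $G$ preserves invariant functions.
\end{lemma}

\begin{proof}
Let $M$ be closed, $u$ smooth, and $v$ smooth and invariant. Since $Pv$ is invariant,
$$\int_M v\,\overline{Pu}=\int_M vPu=\int_M uPv=\int_M\bar u\,Pv=\int_M vP\bar u .$$
So $P$ commutes with averaging, and therefore $G$ does too. Invariant functions in $L^s$ are handled by density. In case (C), $P$ commutes with rotations.
\end{proof}

From now on we fix $1<p<p_*$ and put
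$$r=\frac{p+1}{p-1}.$$
Then $r>N/(2m)$, and $r$ is the exponent conjugate to $(p+1)/2$. All functions below are invariant unless we say otherwise, and $L^s$ norms are taken on $M$. The next lemma is a form of the Sobolev embedding theorem. Its proof is in the Appendix.

\begin{lemma}\label{Sobolev}
\begin{itemize}
\item[(i)] The inclusion $X\subset L^{p+1}$ is compact.
\item[(ii)] There is $\delta>0$ such that, for $p+1\le s<\infty$, $G$ is bounded from $L^{s_1}$ to $L^{s_2}$, where $1/s_1=1/s+1/r$ and $1/s_2=\max\{1/s-\delta,0\}$.
\item[(iii)] $G$ is bounded from $L^r$ to the bounded continuous functions on $M$, and to $C^{2m-1}(J)$ for each compact interval $J\subset(0,D)$. If $f\in L^r$ is nonnegative and nonzero, then $Gf>0$ everywhere.
\end{itemize}
\end{lemma}

By (i) and density, if $f\in L^{(p+1)/p}$ then $Gf\in X$ and $B(Gf,v)=\int_Mfv$ for all $v\in X$.

\begin{lemma}\label{regular}
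Let $V\in L^r$, and let $\phi\in X$ be a nonzero solution of $\phi=G(V\phi)$. Then $\phi$ is bounded and continuous on $M$ and of class $C^{2m-1}$ on $(0,D)$. Its zeros in $(0,D)$ are isolated.
\end{lemma}

\begin{proof}
Start from $\phi\in L^{p+1}$. Finitely many applications of Lemma \ref{Sobolev}(ii) give $\phi\in L^\infty$. Then $V\phi\in L^r$ and (iii) applies. If zeros accumulated at $\tau\in(0,D)$, Rolle's theorem would give $\phi(\tau)=\dots=\phi^{(2m-1)}(\tau)=0$. But $\phi$ solves a linear ordinary differential equation of order $2m$ with locally integrable coefficients, so it would vanish identically.
\end{proof}

\section{Sign changes and the reduced equation}

\begin{definition}
For $f\in L^1_{loc}(0,D)$, let $S(f)$ be the least $k$ such that $(0,D)$ can be divided into $k+1$ intervals, on each of which $f\ge0$ almost everywhere or $f\le0$ almost everywhere. If there is no such $k$, let $S(f)=\infty$.
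\end{definition}

For continuous $f\neq 0$, $S(f)$ is the supremum of the $k$ for which $f$ has alternating strict signs at some points $t_0<\dots<t_k$. We will use three elementary properties.
\begin{itemize}
\item[(S1)] If $V\ge0$ then $S(Vf)\le S(f)$.
\item[(S2)] If $f_i\to f$ in $L^1_{loc}$ and $S(f_i)\le k$, then $S(f)\le k$. To see this, pass to a subsequence along which the division points converge and the signs are fixed.
\item[(S3)] If $f\in L^s$, $s<\infty$, and $S(f)\le k$, then $f$ is the $L^s$ limit of functions $f_i\in C_c^\infty(0,D)$ with $S(f_i)\le k$. To see this, approximate on each interval separately.
\end{itemize}

Our aim is to show that $S(Gf)\le S(f)$. By (S2) and (S3) it is enough to consider $f\in C_c^\infty(0,D)$.

\begin{lemma}\label{second}
In cases {\rm(A)} and {\rm(C)}, $S((-\Delta+c)^{-1}f)\le S(f)$ for all $c>0$ and $f\in L^s$, $1<s<\infty$.
\end{lemma}

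\begin{proof}
We may assume $f\in C_c^\infty(0,D)$. Let $u=(-\Delta+c)^{-1}f$, which is invariant by Lemma \ref{average} with $m=1$. Let $J$ be a component of $\{u\ne0\}$. The function equal to $u$ on $J$ and to zero elsewhere is in $H^1(M)$. Testing with it gives
$$\int_Jfu\,\omega\,dt=\int_J(u'^2+cu^2)\,\omega\,dt>0 .$$
Thus $f$ has the sign of $u$ somewhere in $J$. So any alternation of signs of $u$ produces an equally long one of $f$.
\end{proof}

We turn to case (B). Let $\mathcal G(x,z)$ be the Green function of $P$. It is positive and smooth off the diagonal. Near the diagonal it is asymptotic to a positive multiple of $d(x,z)^{4-n}$. Hence it is comparable to $d(x,z)^{4-n}$ everywhere. Define
$$\rho(x)=\frac1{\operatorname{vol}(M_0)}\int_{M_0}\mathcal G(x,z)\,dz .$$

\begin{lemma}\label{rho}
The function $\rho$ is invariant, integrable and bounded below by a positive constant. On $M\setminus M_0$ it is smooth and $P\rho=0$. For every smooth invariant $u$,
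\begin{equation}\label{pole}
\int_M\rho\,Pu=u(0).
\end{equation}
Moreover, one of the following holds:
\begin{itemize}
\item[(i)] $\rho(t)\to\infty$ as $t\to0$;
\item[(ii)] $\rho$ is continuous on $[0,D]$, $\rho\in X$, and $B(\rho,v)=v(0)$ for all $v\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
For any smooth $f$, invariant or not, Lemma \ref{average} gives
$$\int_M\rho f=\overline{Gf}(0)=(G\bar f)(0)=\int_M\rho\bar f .$$
This proves \eqref{pole} and the invariance of $\rho$. Integrability, the lower bound and the equation $P\rho=0$ follow from the properties of $\mathcal G$.

If $n-d_0\ge4$, then $d(x,\cdot)^{4-n}$ is not integrable on $M_0$ for $x\in M_0$, and Fatou's lemma gives (i). Suppose that $n-d_0\le3$. Near $M_0$ the elements of $X$ are radial $H^2$ functions of at most three variables (see the Appendix). So they are continuous there, and $v\mapsto v(0)$ is bounded on $X$. Let $\tilde\rho\in X$ represent this functional. Taking $v=Gf$, we get $\int_M\tilde\rho f=\int_M\rho f$ for all smooth invariant $f$. Hence $\tilde\rho=\rho$, which gives (ii).
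\end{proof}

Fix $f\in C_c^\infty(0,D)$, let $u=Gf$, and set
$$y=\frac u\rho,\qquad Y(t)=\int_t^Df\rho\,\omega\,dt .$$
The function $y$ is continuous on $[0,D]$, with $y(0)=0$ in alternative (i). By \eqref{pole},
\begin{equation}\label{ends}
Y(0)=u(0),\qquad Y(D)=0 .
\end{equation}
We will follow signs along the chain $y,\ y',\ Y,\ f$. The next lemma is its middle link.

\begin{lemma}\label{link}
If $(\sigma,\tau)$ is a component of $\{t\in(0,D):y'(t)\ne0\}$, then $\int_\sigma^\tau y'Y\,dt>0$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ consist of $0$, $D$ and the zeros of $y'$ in $(0,D)$. For $a\in\mathcal T$ put
$$w_a=\begin{cases}0&\text{on }[0,a),\\ u-y(a)\rho&\text{on }[a,D].\end{cases}$$
In alternative (i) this means $w_0=u$. Each $w_a$ belongs to $X$. For $0<a<D$ this is because $u-y(a)\rho$ and its derivative vanish at $a$. For $a=0$ it follows from Lemma \ref{rho}. Finally, $w_D=0$.

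Let $a\in\mathcal T$ with $a>0$, and let $v\in X$ coincide with a constant multiple of $\rho$ on $[a,D]$. The form $B$ is local, $w_a$ is supported away from $M_0$, and $P\rho=0$ there. Hence $B(v,w_a)=0$. We apply this to $v=u-w_a$, and to $v=w_\sigma-w_\tau$ with $a=\tau$. We get
\begin{equation}\label{orth}
B(u,w_a)=B(w_a,w_a),\qquad B(w_\sigma,w_\tau)=B(w_\tau,w_\tau).
\end{equation}
The first identity also holds for $a=0$. It is trivial in alternative (i), and in alternative (ii) we have $B(u-w_0,w_0)=y(0)w_0(0)=0$.

Integration by parts gives
$$B(u,w_a)=\int_a^D(y-y(a))f\rho\,\omega\,dt=\int_a^Dy'Y\,dt .$$
For $a=0$ the last integral may be improper. It converges because $Y$ is constant near $0$ and $y$ is continuous. By \eqref{orth},
$$\int_\sigma^\tau y'Y\,dt=B(w_\sigma,w_\sigma)-B(w_\tau,w_\tau)=B(w_\sigma-w_\tau,w_\sigma-w_\tau).$$
This is positive because $P$ is positive definite and $y$ is not constant on $(\sigma,\tau)$.
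\end{proof}

\begin{theorem}\label{VD}
In cases {\rm(A)}, {\rm(B)} and {\rm(C)}, $S(Gf)\le S(f)$ for every $f\in L^s$, $1<s<\infty$.
\end{theorem}

\begin{proof}
In cases (A) and (C), apply Lemma \ref{second} to each factor of $P$.

In case (B) we may assume $f\in C_c^\infty(0,D)$, and we use the notation above. Suppose that $(-1)^iu(t_i)>0$ at points $0<t_0<\dots<t_k<D$, with $k\ge1$. We must show that $S(f)\ge k$.

For $1\le i\le k$ there is a point of $(t_{i-1},t_i)$ at which $(-1)^iy'>0$. The components of $\{y'\ne0\}$ containing these points are disjoint and in increasing order. So Lemma \ref{link} gives points $a_1<\dots<a_k$ in $(0,D)$ with $(-1)^iY(a_i)>0$.

There is also $a_0\in(0,a_1)$ with $Y(a_0)>0$. If $y'>0$ somewhere in $(0,t_0)$, this follows again from Lemma \ref{link}. Otherwise $y(0)\ge y(t_0)>0$. Then $u(0)>0$, so $Y>0$ near $0$ by \eqref{ends}.

Put $a_{k+1}=D$. For $0\le i\le k$,
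$$(-1)^i\int_{a_i}^{a_{i+1}}f\rho\,\omega\,dt=(-1)^i\big(Y(a_i)-Y(a_{i+1})\big)>0 .$$
Therefore $S(f)\ge k$.
\end{proof}

\section{The linear equation with a weight}

A {\it weight} is a nonzero function $V\in L^r$ with $V\ge0$. We study
\begin{equation}\label{linear}
P\phi=\mu V\phi,\qquad\phi\in X .
\end{equation}
The operator $K_Vv=G(Vv)$ on $X$ satisfies $B(K_Vv,w)=\int_MVvw$. It is self-adjoint and nonnegative, and it is compact by Lemma \ref{Sobolev}(i). It has infinite rank, since there are arbitrarily many disjoint intervals on each of which $V$ is not zero. So \eqref{linear} has eigenvalues
$$0<\mu_0(V)\le\mu_1(V)\le\cdots\to\infty,$$
which are the reciprocals of the positive eigenvalues of $K_V$. Let $\phi_0,\phi_1,\dots$ be corresponding $B$-orthogonal eigenfunctions. By (S1) and Theorem \ref{VD}, $S(K_Vv)\le S(v)$ for $v\in X$.

\begin{lemma}\label{upper}
Suppose that $\mu_j<\mu_{j+1}$, and let $W_j$ be the span of $\phi_0,\dots,\phi_j$. Then $S(\phi)\le j$ for every $\phi\in W_j$.
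\end{lemma}

\begin{proof}
The functions $V\phi_0\,\omega,\dots,V\phi_j\,\omega$ are linearly independent, because $G(V\phi_l)=\phi_l/\mu_l$. Hence they have common Lebesgue points $t_0<\dots<t_j$ at which the matrix of their values is invertible. Let $\eta_i\ge0$ be narrow mollifiers centred at the $t_i$, with disjoint supports. Then the matrix with entries $B(\eta_i,\phi_l)=\mu_l\int_MV\eta_i\phi_l$ is invertible. So the orthogonal projection $\pi:X\to W_j$ is an isomorphism on the span $\Pi$ of the $\eta_i$. Every $\eta\in\Pi$ has $S(\eta)\le j$.

Given $\phi\in W_j$ and $\nu\ge1$, choose $\zeta_\nu\in\Pi$ with $K_V^\nu\pi\zeta_\nu=\phi$. Then $\|\zeta_\nu\|_X\le C\mu_j^\nu$. Since $K_V$ has norm $1/\mu_{j+1}$ on $W_j^\perp$,
$$\|K_V^\nu\zeta_\nu-\phi\|_X\le C(\mu_j/\mu_{j+1})^\nu\to0 .$$
As $S(K_V^\nu\zeta_\nu)\le j$, the lemma follows from (S2).
\end{proof}

In particular every eigenfunction $\phi$ has $S(\phi)<\infty$. Let $f=\mu V\phi$, so that $\phi=Gf$ and $f\in L^r$. If $\theta$ is bounded and $|\varepsilon|$ is small, then $1+\varepsilon\theta\ge0$. So (S1) and Theorem \ref{VD} give
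\begin{equation}\label{stable}
S\big(\phi+\varepsilon G(\theta f)\big)\le S\big((1+\varepsilon\theta)f\big)\le S(\phi).
\end{equation}
This inequality rules out degenerate zeros.

\begin{lemma}\label{simple}
No eigenfunction vanishes at $t=0$, or at $t=D$ when $D<\infty$. All the eigenvalues $\mu_k(V)$ are simple.
\end{lemma}

\begin{proof}
Let $\phi$ be an eigenfunction with $\phi(0)=0$, and let $k=S(\phi)$. After a change of sign, there are points $0<t_0<\dots<t_k$ with $(-1)^i\phi(t_i)>0$. Take $\theta=\operatorname{sign}f$. The function $G(\theta f)=G|f|$ is continuous and positive by Lemma \ref{Sobolev}(iii). For small $\varepsilon>0$, the function $\phi-\varepsilon G|f|$ has the same signs as $\phi$ at the $t_i$, and it is negative near $0$. This contradicts \eqref{stable}. The argument at $D$ is the same.

An eigenspace of dimension at least two would contain a nonzero function vanishing at $0$. So the eigenvalues are simple.
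\end{proof}

\begin{lemma}\label{nondegenerate}
Suppose that $V>0$ almost everywhere. If $\phi$ is an eigenfunction and $\phi(\tau)=0$ with $\tau\in(0,D)$, then $\phi'(\tau)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, $f\ne0$ almost everywhere. Hence the functions $\theta f$ with $\theta$ bounded are dense in $L^r$. The linear map
$$L^r\to\re^2,\qquad h\mapsto\big((Gh)(\tau),(Gh)'(\tau)\big)$$
is continuous. It is onto, as one sees by taking $h=Pv$ with $v\in C_c^\infty(0,D)$. So it is still onto when restricted to the dense subspace of functions $\theta f$. Thus we can prescribe the value and the derivative of $\chi=G(\theta f)$ at $\tau$.

Suppose that $\phi'(\tau)=0$. Choose points $t_0<\dots<t_k$ realizing $k=S(\phi)$. Then choose $a<\tau<b$ so that $[a,b]$ contains no $t_i$ and no other zero of $\phi$. We may assume $\phi(a)>0$.

If $\phi(b)>0$, take $\chi(\tau)=-1$. If $\phi(b)<0$, take $\chi(\tau)=0$ and $\chi'(\tau)=1$. For small $\varepsilon>0$, the function $\phi+\varepsilon\chi$ has the same signs as $\phi$ at $a$, at $b$ and at the $t_i$. In the first case it takes the signs $+,-,+$ on $[a,b]$. In the second case it crosses zero at $\tau$ with positive derivative, so it takes the signs $+,-,+,-$. In both cases $S(\phi+\varepsilon\chi)\ge k+2$, which contradicts \eqref{stable}.
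\end{proof}

\begin{theorem}\label{Sturm}
If $V>0$ almost everywhere, then $\phi_k$ has exactly $k$ zeros. They lie in $(0,D)$ and are simple.
\end{theorem}

\begin{proof}
By the three preceding lemmas, the zeros of $\phi_k$ are interior and simple, and their number $j$ is at most $k$. Suppose that $j<k$, and let $J_0,\dots,J_j$ be the intervals into which the zeros divide $(0,D)$. Consider the square matrix
$$\Big(\int_{J_i}V\phi_k\phi_l\,\omega\,dt\Big)_{0\le i,l\le j}.$$
Its rows add up to zero, by orthogonality. So it is singular, and there is a nonzero $\psi=\sum_{l\le j}b_l\phi_l$ with
\begin{equation}\label{moments}
\int_{J_i}V\phi_k\psi\,\omega\,dt=0,\qquad 0\le i\le j .
\end{equation}

The function $\psi$ does not vanish identically on any interval. Otherwise, applying $V^{-1}P$ repeatedly, we would get $\sum_lb_l\mu_l^\nu\phi_l=0$ on that interval for all $\nu\geq0$. The $\mu_l$ are distinct, so each $b_l\phi_l$ would vanish there, contrary to Lemma \ref{regular}.

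Therefore \eqref{moments} forces $\psi$ to take both signs in each $J_i$. Then $S(\psi)\ge j+1$, which contradicts Lemma \ref{upper}.
\end{proof}

\section{Nodal solutions}

Define
$$\Lambda_k=\inf_V\ \mu_k(V)\,\|V\|_r,\qquad E_k=\Lambda_k^r,$$
where the infimum is over all weights. The quantity being minimized does not change when $V$ is multiplied by a positive constant.

\begin{proposition}\label{optimal}
The infimum $\Lambda_k$ is positive and attained. Let $V$ be any minimizer with $\|V\|_r=1$, and normalize its eigenfunction $\phi_k$ by $\|\phi_k\|_{p+1}=1$. Then $V=|\phi_k|^{p-1}$. In particular $V>0$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\mathcal V=\{V\in L^r:V\ge0,\ \|V\|_r\le1\}$. Put $\kappa(V)=1/\mu_k(V)$ and $\kappa(0)=0$, so that $1/\Lambda_k=\sup_{\mathcal V}\kappa$. By Lemma \ref{Sobolev}(i), the set $\{v^2:B(v,v)\le1\}$ is relatively compact in $L^{(p+1)/2}$. Hence, if $V_i\to V$ weakly in $L^r$,
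$$\|K_{V_i}-K_V\|=\sup_{B(v,v)\le1}\Big|\int_M(V_i-V)v^2\Big|\to0 .$$
By the min-max principle, $\kappa(V_i)\to\kappa(V)$. The set $\mathcal V$ is weakly sequentially compact, so $\kappa$ attains its maximum on it. The maximum is positive, and by homogeneity any maximizer $V$ has $\|V\|_r=1$.

Let $U\in\mathcal V$. By Lemma \ref{simple}, $\kappa(V)$ is a simple eigenvalue of $K_V$. So $s\mapsto\kappa((1-s)V+sU)$ is differentiable from the right at $s=0$, with derivative
$$\frac{\int_M(U-V)\phi_k^2}{B(\phi_k,\phi_k)} .$$
This derivative cannot be positive. Taking $U=|\phi_k|^{p-1}$, we get $\int_MV\phi_k^2\ge1$. Thus equality holds in H\"older's inequality $\int_MV\phi_k^2\le\|V\|_r\|\phi_k\|_{p+1}^2$, and $V=|\phi_k|^{p-1}$. The last assertion follows from Lemma \ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}, (a) and (b)]
Let $V$ and $\phi_k$ be as in Proposition \ref{optimal}. Then $P\phi_k=\Lambda_k|\phi_k|^{p-1}\phi_k$. So
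$$u_k=\Lambda_k^{1/(p-1)}\phi_k$$
solves \eqref{main}, and $\int_M|u_k|^{p+1}=E_k$. By Theorem \ref{Sturm}, it has exactly $k$ zeros. This proves (b). For $k\ge1$, simplicity gives $\Lambda_{k-1}\le\mu_{k-1}(V)<\mu_k(V)=\Lambda_k$. Hence the $E_k$ are strictly increasing.

Now let $u$ be any nonzero invariant solution, and take the weight $V=|u|^{p-1}$. Then $u$ is an eigenfunction of \eqref{linear} with eigenvalue $1$. By Lemma \ref{regular}, $V>0$ almost everywhere and $u$ is bounded. Elliptic regularity then gives $u\in C^{2m}$. By Theorem \ref{Sturm}, the zeros of $u$ are interior and simple, and their number is the index $k$ for which $\mu_k(V)=1$. Consequently $E_k\le\|V\|_r^r=\int_M|u|^{p+1}$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}, (c)]
Write $R(v)=B(v,v)/\|v\|_{p+1}^2$. We must show that the min-max value equals $\Lambda_k$. Let $V$ be as in Proposition \ref{optimal}. For $v\in W_k$,
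$$B(v,v)\le\Lambda_k\int_MVv^2\le\Lambda_k\|v\|_{p+1}^2 .$$
The unit sphere of $W_k$ has genus $k+1$, so the min-max value is at most $\Lambda_k$.

For the converse, let $\mathcal A$ be compact and symmetric, with $\max_{\mathcal A}R<\Lambda_k$. We will show that its genus is at most $k$. We may assume that $\mathcal A$ lies in $\Sigma=\{v\in X:\|v\|_{p+1}=1\}$. For $v\in\Sigma$ put
$$w=G(|v|^{p-1}v),\qquad Tv=w/\|w\|_{p+1}.$$
The map $T:\Sigma\to\Sigma$ is odd and continuous, and $S(Tv)\le S(v)$ by Theorem \ref{VD}. We have $B(w,v)=1$. The Cauchy--Schwarz and H\"older inequalities therefore give
\begin{equation}\label{descent}
\frac1{R(v)}\le B(w,w)\le\|w\|_{p+1},\qquad R(Tv)\le\frac1{B(w,w)}\le R(v).
\end{equation}
If $R(Tv)=R(v)$, then $w$ is proportional to $v$, and $Pv=R(v)|v|^{p-1}v$.

By \eqref{descent}, the denominators in the definition of $T$ stay above $1/\Lambda_k$ along the orbits of points of $\mathcal A$. If $v\in L^s$ with $s\ge p+1$, then $|v|^p\in L^{s/p}$ and $p/s\le1/s+1/r$. So, by Lemma \ref{Sobolev}(ii), a fixed number of iterations maps $\Sigma\cap\{R<\Lambda_k\}$ continuously into a bounded subset of $L^\infty$. One more iteration maps it continuously into a bounded subset of $W^{2m,n+1}(M)$, which is relatively compact in $C^{2m-1}(M)$.

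Fix $v\in\mathcal A$, and let $v_\infty$ be a limit point in $C^{2m-1}(M)$ of the sequence $T^\nu v$. Since $R(T^\nu v)$ is nonincreasing, $R(Tv_\infty)=R(v_\infty)<\Lambda_k$. Hence $R(v_\infty)^{1/(p-1)}v_\infty$ is a solution of \eqref{main} with energy $R(v_\infty)^r<E_k$. By (a), it has fewer than $k$ zeros, all of them interior and simple. In particular, for $k=0$ the set $\mathcal A$ must be empty.

Every function that is $C^1$-close to $v_\infty$ has $S<k$. So there are $\nu$ and a neighbourhood of $v$ in $\mathcal A$ on which $S\circ T^\nu<k$. This remains true for all larger $\nu$. By compactness, a single $\nu$ works on all of $\mathcal A$.

A nonzero continuous function with fewer than $k$ sign changes cannot be orthogonal to all polynomials of degree less than $k$. Therefore
$$v\mapsto\Big(\int_0^Dt^l\,(T^\nu v)(t)\,dt\Big)_{0\le l<k}$$
is a continuous odd map from $\mathcal A$ to $\re^k\setminus\{0\}$. So $\mathcal A$ has genus at most $k$.
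\end{proof}

\begin{proof}[Proof of Theorem \ref{General}, (d)]
Let $V=\sum_i|v_i|^{p-1}$, and let $W$ be the span of $v_0,\dots,v_k$. Since $B$ is local, $B(v,v)=\int_MVv^2$ for all $v\in W$. Thus $\mu_k(V)\le1$, and
$$E_k\le\|V\|_r^r=\sum_i\int_M|v_i|^{p+1}.$$

Suppose that equality holds. Then $V$ attains $\Lambda_k$ and $\mu_k(V)=1$. By Proposition \ref{optimal}, $V>0$ almost everywhere. Choose a nonzero $v\in W$ orthogonal to $\phi_0,\dots,\phi_{k-1}$. As $B(v,v)=\mu_k(V)\int_MVv^2$, it is a multiple of $\phi_k$.

Regard the $\Omega_i$ as sets of values of $t$. Since $k\ge1$, the set $\Omega_0$ has a boundary point $\tau\in(0,D)$, and $\tau$ belongs to none of the $\Omega_i$. Since $m\ge2$, each $v_i$ vanishes at $\tau$ together with its derivative. So $\phi_k(\tau)=\phi_k'(\tau)=0$, which contradicts Lemma \ref{nondegenerate}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Einstein} and \ref{Paneitz}]
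In Theorem \ref{Einstein} we can rescale so that $\mathrm{Ric}_g=(n-1)g$. Then, by \cite{Gover},
$$P_g=\prod_{j=1}^m\Big(-\Delta+\big(\tfrac n2+j-1\big)\big(\tfrac n2-j\big)\Big).$$
The constants are positive because $n>2m$. So we are in case (A).

In Theorem \ref{Paneitz}, let $t\in[0,D]$ be the distance to one of the singular orbits. The orbits are the level sets of the proper isoparametric function $-\cos(\pi t/D)$. The Paneitz operator commutes with isometries, so it preserves invariant functions. M. J. Gursky and A. Malchiodi \cite{GM} proved that if $n\ge5$, $\scal_g\ge0$, $Q_g\ge0$ and $Q_g\not\equiv0$, then the Paneitz operator is positive definite and has a positive Green function. So we are in case (B).

In both theorems $N<n$, and hence $p=(n+2m)/(n-2m)<p_*$. Theorem \ref{General} gives a solution with exactly $k$ zeros, all interior and simple. The level sets of $t$ are connected, so this solution has exactly $k+1$ nodal domains in $M$.
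\end{proof}

\section{Appendix}

Here we prove Lemma \ref{Sobolev}. Let $j\ge1$, $1<s<\infty$ and $s\le s'\le\infty$, with
$$\frac1{s'}>\frac1s-\frac jN .$$
We claim that the invariant functions in $W^{j,s}(M)$ embed in $L^{s'}$, that they are continuous if $s'=\infty$, and that the embedding is compact if $M$ is closed.

In case (C) this is the usual Sobolev embedding. Let $M$ be closed. Cover $M_i$ by finitely many Fermi charts $(x,z)$, with $x\in M_i$ and $z\in\re^{n-d_i}$. In these charts an invariant function depends only on $|z|$. So its Sobolev and Lebesgue norms on a small tube around $M_i$ are comparable to those of a radial function on a ball of $\re^{n-d_i}$. Away from the focal submanifolds they are comparable to those of a function on an interval. All these dimensions are at most $N$, and the claim follows from the Euclidean embedding theorems.

For (i), take $j=m$, $s=2$ and $s'=p+1$. In case (C), compactness follows from local compactness and the radial estimate $|u(x)|\le C|x|^{-(n-1)/2}\|u\|_{H^1}$ for $|x|\geq1$ \cite{Strauss}.

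For (ii), take $2\delta=2m/N-1/r$. Then $1/s_1\le p/(p+1)<1$ and $1/s_2>1/s_1-2m/N$. Apply the claim to $Gf\in W^{2m,s_1}$.

For (iii), apply the claim to $Gf\in W^{2m,r}$ with $s'=\infty$, and use the one-dimensional embedding on $J$. Finally, let $f\ge0$ be nonzero. Choose a nonzero bounded $f_0$ of compact support with $0\le f_0\le f$. Then $Gf\ge Gf_0$ everywhere, by continuity, and $Gf_0>0$ because the kernel of $G$ is positive.

\end{document}
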